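\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Almost representations of $\su(2)$\\ and the rotation by $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Ioos, Kazhdan and
Polterovich on the stability of irreducible representations of $\su(2)$.
It rests on the fact that, in an almost representation, a rotation by $4\pi$
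is almost the identity. As complements, we shorten the proof of their theorem
on quantum tori, and obtain a dimension-free stability estimate for all
compact semisimple Lie algebras.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The purpose of this note is to give a simpler proof of the main stability
theorem of Ioos, Kazhdan and Polterovich \cite{IKP}, which says that three
matrices nearly satisfying the relations of an irreducible representation of
$\su(2)$ lie near such a representation. The whole proof consists of
Lemma~\ref{lem} and Section~\ref{sec-su2}. It uses only the spectral theorem
for matrices and calculus in one variable. The two other results below are
independent complements.

All Hilbert spaces denoted by $H$ are complex, finite-dimensional and non-zero.
We write $\|\cdot\|$ for the operator norm, and $\uu(H)$ for the space of
skew-Hermitian operators, which is called $\su(H)$ in \cite{IKP}.

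\subsection{Almost representations}

\noindent{\sc First case:}
Choose a basis $L_j$, $j\in\Z/3\Z$, of $\su(2)$ with $[L_j,L_{j+1}]=L_{j+2}$.
The following is \cite[Th.\,1.2]{IKP}.

\begin{thm}\label{thm-su2}
Given $r>0$ and $c\in\R$, there are $k_0\in\N$ and $C_1,C_2>0$ with the
following property. Let $k\geq k_0$ be an integer, and suppose that
$x_j\in\uu(H)$, $j\in\Z/3\Z$, satisfy
\begin{itemize}
\item[\textup{(R1)}] \quad
$\big\|x_1^2+x_2^2+x_3^2+\big(\frac{k^2}{4}+\frac{kc}{2}\big)\id\big\|\leq r$;
\item[\textup{(R2)}] \quad
$\|[x_j,x_{j+1}]-x_{j+2}\|\leq r/k$ for all $j$.
\end{itemize}
Then $c\in\Z$, and $k/2-C_1\leq\|x_j\|\leq k/2+C_1$ for all $j$. If moreover
\begin{itemize}
\item[\textup{(R3)}] \quad $\dim H<2(k+c)$,
\end{itemize}
then $\dim H=k+c$, and some irreducible representation
$\rho:\su(2)\to\uu(H)$ satisfies $\|x_j-\rho(L_j)\|\leq C_2$ for all $j$.
\end{thm}

\medskip\noindent{\sc Second case:}
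A $*$-representation of the quantum torus with parameter $\theta$ amounts to a
pair of unitary operators with $X_1X_2=e^{2\pi i\theta}X_2X_1$.
Section~\ref{sec-torus} contains a short proof of the companion result
\cite[Th.\,1.5]{IKP}.

\begin{thm}\label{thm-torus}
Given $r>0$ and $c\in\R$, there are $k_0\in\N$ and $C>0$ with the following
property. Let $k\geq k_0$ be an integer, let $\dim H<2(k+c)$, and suppose that
$x_1,x_2\in\End(H)$ satisfy
\[
\|x_jx_j^*-\id\|\leq r/k^3\quad(j=1,2),\qquad
\|x_1x_2-e^{2\pi i/(k+c)}x_2x_1\|\leq r/k^3 .
\]
Then $c\in\Z$, $\dim H=k+c$, and there are unitary operators $X_1,X_2$ on $H$
with $X_1X_2=e^{2\pi i/(k+c)}X_2X_1$ and $\|x_j-X_j\|\leq C/k^{3/2}$.
\end{thm}

The applications to quantizations of the sphere and the torus are deduced in
\cite[\S\,4]{IKP} from the statements of these two theorems. We do not revisit
that deduction.

\medskip\noindent{\sc Third case:}
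Let $\g$ be a real Lie algebra with negative definite Killing form, and let
$|\cdot|$ be the associated norm. In Section~\ref{sec-gen}, we exponentiate an
almost representation over the whole group and obtain the following.

\begin{thm}\label{thm-gen}
There are $\epsilon_0,C>0$, depending only on $\g$, with the following
property. If $0\leq\epsilon\leq\epsilon_0$ and a linear map $x:\g\to\uu(H)$
satisfies
\[
\|[x(a),x(b)]-x([a,b])\|\leq\epsilon\,|a|\,|b|\quad\text{for all }a,b\in\g,
\]
then some representation $\rho:\g\to\uu(H)$ satisfies
$\|x(b)-\rho(b)\|\leq C\epsilon\,|b|$ for all $b\in\g$.
\end{thm}

In contrast with \cite[Th.\,3.2]{IKP}, the constants involve neither the size
of $x$ nor a measure of its irreducibility. As Remark~\ref{rem-conj} explains,
this yields a precise form of \cite[Conj.\,1.4]{IKP}.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm-su2} known to us is the original one
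\cite[\S\,2.1]{IKP}. It finds the eigenvalues of $x_3$ one at a time by means of
quasimodes, and has to control an error of order $k^{-3/2}$ accumulating over
$k$ steps. A second descent locates any remaining eigenvalue, and a third
induction propagates multiplicities. The ladder operators are then estimated
entry by entry.

We locate the whole spectrum at once. The full turn $e^{2\pi x_3}$ almost
commutes with the half turn $e^{\pi x_1}$, and is also almost inverted by it.
Hence $e^{4\pi x_3}$ is close to $\id$, and the spectrum of $-ix_3$ is close to
$\frac12\Z$. Rounding it gives an exact weight decomposition, and a single
average gives an exact raising operator. From there on, the textbook
classification of representations applies, and no error accumulates.

The ladder operator, the identities \eqref{eq-cas} and their use at the ends of
the spectrum, and the final comparison with the standard model are as in
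\cite{IKP}. The triviality of the rotation by $4\pi$ is classical, and so is the
extraction of a diagonal of a matrix by averaging over a circle; see \cite{Bh}.
The closest precedent for our first step is due to Charles and Polterovich
\cite{CP}. They exponentiate almost representations of Poisson algebras, and
show that contractible loops act almost trivially.

For the torus, we replace the dimension count of \cite{IKP} by a determinant
argument, in the spirit of Kazhdan \cite{K} and of Exel and Loring \cite{EL}.
The chain of eigenvalues used afterwards appears in \cite{CF,IKP}.
Theorem~\ref{thm-gen} is an infinitesimal counterpart of the stability of
compact groups \cite{GKR,K}. The averaged projection in its proof is borrowed
from De Chiffre, Ozawa and Thom \cite{DOT}, who build on Gowers and Hatami
\cite{GH}.

\section{Proofs for $\su(2)$ and for the quantum torus}

In this section we put $n:=k+c$. The symbol $\bigo(k^p)$ denotes a number or an
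operator of norm at most $Ck^p$, where $C$ depends only on $r$ and $c$, and in
particular not on $H$. The integer $k$ is assumed large in terms of $r$ and $c$.
We need two standard inequalities.

\begin{lemma}\label{lem}
For $A,B\in\uu(H)$, $y\in\End(H)$ and $t\in\R$, we have
\begin{align}
\|e^A-e^B\|&\leq\|A-B\|,\label{eq-lip}\\
\|e^{tA}ye^{-tA}-e^{it}y\|&\leq|t|\,\|[A,y]-iy\|.\label{eq-duh}
\end{align}
\end{lemma}

\begin{proof}
By unitarity, the derivatives in $t$ of $e^{tA}e^{-tB}$ and of
$e^{-it}e^{tA}ye^{-tA}$ have constant norms $\|A-B\|$ and $\|[A,y]-iy\|$.
Integrate them.
\end{proof}

\subsection{The Lie algebra $\su(2)$}\label{sec-su2}

\noindent{\bf Proof of Theorem \ref{thm-su2}.}
We construct the weight spaces in Step~1 and the raising operator in Step~2.
Step~3 determines the weights and their multiplicities, and Step~4 defines the
representation.

\medskip{\sc Step 1:}
Put $y_j:=x_{j+2}+ix_{j+1}$. By (R2) we have $[x_j,y_j]=iy_j+\bigo(1/k)$, so
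\eqref{eq-duh} gives
\begin{equation}\label{eq-rot}
e^{tx_j}y_je^{-tx_j}=e^{it}y_j+\bigo(1/k)\quad\text{for }0\leq t\leq4\pi .
\end{equation}
Let $U:=e^{2\pi x_3}$ and $V:=e^{\pi x_1}$. The Hermitian part of
\eqref{eq-rot} for $(j,t)=(3,2\pi)$ and its skew-Hermitian part for
$(j,t)=(1,\pi)$ give
\[
Ux_1U^{-1}=x_1+\bigo(1/k),\qquad Vx_3V^{-1}=-x_3+\bigo(1/k).
\]
Exponentiating with the help of \eqref{eq-lip}, we obtain
\[
UVU^{-1}=V+\bigo(1/k),\qquad VUV^{-1}=U^{-1}+\bigo(1/k).
\]
The first relation is equivalent to $VUV^{-1}=U+\bigo(1/k)$. Comparing it with
the second, we find
\[
e^{4\pi x_3}=U^2=\id+\bigo(1/k).
\]
Thus every eigenvalue of $-ix_3$ is within $\bigo(1/k)$ of $\frac12\Z$.
Rounding the eigenvalues, we get $X_3\in\uu(H)$ and an orthogonal
decomposition, with zero summands allowed, such that
\[
X_3=x_3+\bigo(1/k),\qquad H=\bigoplus_{m\in\frac12\Z}H_m,\qquad
X_3=im\ \text{ on }H_m .
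\]

\medskip{\sc Step 2:}
Write $y:=y_3=x_2+ix_1$. By (R1), $\sum_j\|x_jv\|^2=\bigo(k^2)$ for unit
vectors $v$, so that $x_j$ and $y$ are $\bigo(k)$. Therefore \eqref{eq-lip} and
\eqref{eq-rot} yield
\begin{equation}\label{eq-z}
z:=\frac1{4\pi}\int_0^{4\pi}e^{-it}e^{tX_3}\,y\,e^{-tX_3}\,dt=y+\bigo(1).
\end{equation}
In the integrand, the block of $y$ from $H_m$ to $H_l$ is multiplied by
$e^{it(l-m-1)}$, which has mean zero unless $l=m+1$. Hence
\[
zH_m\subset H_{m+1}\quad\text{and}\quad z^*H_{m+1}\subset H_m .
\]
Put $s:=(n-1)/2$. As $s(s+1)=k^2/4+kc/2+\bigo(1)$ and $x_3^2=X_3^2+\bigo(1)$,
assumptions (R1) and (R2) give
\begin{equation}\label{eq-cas}
\begin{split}
y^*y&=-x_1^2-x_2^2+i[x_1,x_2]=s(s+1)\id+X_3^2+iX_3+\bigo(1),\\
yy^*&=-x_1^2-x_2^2-i[x_1,x_2]=s(s+1)\id+X_3^2-iX_3+\bigo(1).
\end{split}
\end{equation}
Set $q(m):=s(s+1)-m(m+1)$. For unit vectors $v\in H_m$ and $w\in H_{m+1}$, we
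get respectively
\begin{equation}\label{eq-q}
\|yv\|^2=q(m)+\bigo(1),\qquad\|y^*w\|^2=q(m)+\bigo(1).
\end{equation}

\medskip{\sc Step 3:}
Note that $|q(m)|$ is the product of the distances from $m$ to the roots
$-s-1$ and $s$ of $q$, and that one of these distances is at least $n/2$.

Let $a$ and $b$ be the least and the greatest $m$ with $H_m\neq0$. Then $z^*$
vanishes on $H_a$ and $z$ vanishes on $H_b$. By \eqref{eq-z} and \eqref{eq-q},
both $q(a-1)$ and $q(b)$ are $\bigo(1)$, so each of $a-1$ and $b$ is within
$\bigo(1/k)$ of a root. Since $b-(a-1)\geq1$, this forces
\[
a=-s+\bigo(1/k),\qquad b=s+\bigo(1/k).
\]
In particular the integer $2b+1-k$ equals $c+\bigo(1/k)$. As $c$ is fixed and
$k$ is large, we conclude that $c\in\Z$ and $b=-a=s$. It follows that
$\|x_3\|=k/2+\bigo(1)$, and the same holds for $x_1$ and $x_2$ by cyclic
symmetry.

If $m\in\frac12\Z$ and $-s-1<m<s$, then $q(m)\geq n/4$. By \eqref{eq-z} and
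\eqref{eq-q}, the maps $z:H_m\to H_{m+1}$ and $z^*:H_{m+1}\to H_m$ are then both
injective, so
\[
\dim H_m=\dim H_{m+1}\quad\text{for }-s-1<m<s .
\]
Starting from $H_{-s-1/2}=0$, we see that $H_m=0$ for $m\notin s+\Z$. Thus $H$
is the sum of the $n$ spaces $H_{-s},H_{-s+1},\dots,H_s$, which all have the
same dimension.

\medskip{\sc Step 4:}
Assume now (R3). Then these $n$ spaces are lines, and $\dim H=n$. Choose unit
vectors $e_m\in H_m$, adjusting their phases in turn so that
$ze_m=\|ze_m\|\,e_{m+1}$ for $m<s$. Define $Y\in\End(H)$ by
\[
Ye_m:=\sqrt{q(m)}\,e_{m+1}\quad(m<s),\qquad Ye_s:=0 .
\]
By \eqref{eq-z} and \eqref{eq-q}, we have $\|ze_m\|=\sqrt{q(m)}+\bigo(1)$. So
$Y-z$ is a weighted shift with weights $\bigo(1)$, and $Y=y+\bigo(1)$. Writing
$Y=X_2+iX_1$ with $X_1,X_2\in\uu(H)$, we get $X_j=x_j+\bigo(1)$ for all $j$.

Finally $[X_3,Y]=iY$, and $[Y^*,Y]=2iX_3$ because $q(m)-q(m-1)=-2m$. These
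relations are equivalent to $[X_j,X_{j+1}]=X_{j+2}$ for all $j$, so
$\rho(L_j):=X_j$ defines a representation. It is irreducible, since $X_3$ has
simple spectrum and $Y,Y^*$ connect all its eigenlines.
\qed

\subsection{The quantum torus}\label{sec-torus}

\noindent{\bf Proof of Theorem \ref{thm-torus}.}
Each $x_j$ is within $\bigo(k^{-3})$ of the unitary factor of its polar
decomposition. We may therefore assume that $x_1,x_2$ are unitary, with
\[
E:=x_1x_2-\omega x_2x_1=\bigo(k^{-3}),\qquad\omega:=e^{2\pi i/n}.
\]

\medskip{\sc Step 1:}
Let $d:=\dim H$. The unitary operator $x_1x_2x_1^{-1}x_2^{-1}$ has determinant
$1$, and its $d$ eigenvalues have arguments $2\pi/n+\bigo(k^{-3})$. Adding these
arguments, and using $1\leq d<2n$, we get $d=pn+\bigo(1/k)$ with
$p\in\{1,2\}$. As $c$ is fixed and $k$ is large, this forces $pc\in\Z$ and
$d=pn$. Since $d<2n$, we have $p=1$. Hence $c\in\Z$ and $d=n$.

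\medskip{\sc Step 2:}
If $x_1v=\lambda v$ with $\|v\|=1$, then $(x_1-\omega\lambda)x_2v=Ev$. By the
spectral theorem, $x_1$ then has an eigenvalue $\omega\lambda+\bigo(k^{-3})$.
Iterating, we find $n$ distinct eigenvalues
$\lambda_m=\omega^m\lambda_0+\bigo(k^{-2})$, $m\in\Z/n\Z$. The corresponding
unit eigenvectors $e_m$ form an orthonormal basis of $H$, in which
\[
E_{lm}=(\lambda_l-\omega\lambda_m)(x_2)_{lm},\qquad
|\lambda_l-\omega\lambda_m|\geq1/n\ \text{ for }l\neq m+1 .
\]
Put $b_m:=(x_2)_{m+1,m}$ and $ze_m:=b_me_{m+1}$. Using the Hilbert--Schmidt norm
$\|\cdot\|_2$, we get
\[
\|x_2-z\|\leq\|x_2-z\|_2\leq n\|E\|_2\leq n^{3/2}\|E\|=\bigo(k^{-3/2}).
\]
In particular $|b_m|=\|ze_m\|=1+\bigo(k^{-3/2})$. The unitary operators given by
$X_1e_m:=\omega^m\lambda_0e_m$ and $X_2e_m:=(b_m/|b_m|)\,e_{m+1}$ are as
required.
\qed

\section{Stability for compact semisimple Lie algebras}\label{sec-gen}

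Let $G$ be the compact, connected and simply connected group with Lie algebra
$\g$, endowed with its Haar probability measure. We use the following classical
facts; see \cite[Ch.\,V]{BtD} and \cite[Ch.\,1 and 3]{DK}.
\begin{itemize}
\item[(F1)] In any Lie group, the left-trivialized differential of the
exponential map at $a$ is $J_a=\int_0^1e^{-t\ad a}\,dt$.
\item[(F2)] The exponential map is a diffeomorphism from a bounded open set
$\Omega\subset\g$, the union of the adjoint orbits through an open alcove, onto
the set $G'$ of regular elements of $G$.
\item[(F3)] The set $G\setminus G'$ is covered by smooth images of finitely many
manifolds of dimension at most $\dim G-3$.
\end{itemize}

\medskip\noindent{\bf Proof of Theorem \ref{thm-gen}.}
In Step~1 we embed $H$ almost equivariantly in a genuine representation of $G$.
In Step~2 we move its image to an invariant subspace. All constants depend only
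on $\g$.

\medskip{\sc Step 1:}
Define functions on $G'$ by
\[
u(\exp a):=e^{x(a)},\qquad\phi(\exp a):=|a|\,\|J_a^{-1}\|\qquad(a\in\Omega).
\]
Since $\ad a$ is skew-symmetric, the singular values of $J_a$ are at most $1$,
and those less than $1$ occur in pairs. Hence $\|J_a^{-1}\|^2\,|\det J_a|\leq1$.
The Haar measure on $G'$ is a constant multiple of $|\det J_a|\,da$, so
$\phi\in L^2(G)$. Put $\delta:=\epsilon\|\phi\|_{L^2}$.

As in Lemma~\ref{lem}, the derivative in $t$ of
$e^{t\ad x(a)}\,x(e^{-t\ad a}b)$ has norm at most $\epsilon|a||b|$. Thus
$e^{-t\ad x(a)}x(b)$ is within $\epsilon|a||b|$ of $x(e^{-t\ad a}b)$ for
$0\leq t\leq1$, and
\[
\|J_{x(a)}\,x(b)-x(J_ab)\|\leq\epsilon\,|a|\,|b| .
\]
Let $\partial_b$ be the left-invariant vector field defined by $b\in\g$. By
(F1), we have $u^{-1}\partial_bu=J_{x(a)}\,x(J_a^{-1}b)$ at $\exp a$. Therefore
\[
\|\partial_bu-u\,x(b)\|\leq\epsilon\,|b|\,\phi\quad\text{on }G'.
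\]
Fix $b$. By (F3), the set $(G\setminus G')\exp(\R b)$ has measure zero. For $g$
outside this set, the curve $g\exp(tb)$ stays in $G'$. Differentiating
$u(g\exp(tb))\,e^{-tx(b)}$, we get
\[
\|u(g\exp b)-u(g)e^{x(b)}\|\leq\epsilon\,|b|\int_0^1\phi(g\exp(tb))\,dt .
\]
Let $(R_hf)(g):=f(gh)$ be the right regular representation on $L^2(G,H)$, and
let $W:H\to L^2(G,H)$ be the isometry $(Wv)(g):=u(g)v$. Minkowski's inequality
and the invariance of the Haar measure give
\begin{equation}\label{eq-W}
\|R_{\exp b}W-We^{x(b)}\|\leq\delta\,|b|\quad\text{for all }b\in\g .
\end{equation}

\medskip{\sc Step 2:}
Consider the projection $P:=WW^*$. Since $G=\exp\overline\Omega$, inequality
\eqref{eq-W} gives $R_gPR_g^{-1}=P+\bigo(\epsilon)$ for all $g\in G$. The
average $\int_GR_gPR_g^{-1}\,dg$ is thus a Hermitian operator which commutes
with $R$ and equals $P+\bigo(\epsilon)$. Its spectrum is within
$\bigo(\epsilon)$ of $\{0,1\}$. So its spectral projection $Q$ for
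$[1/2,\infty)$ also commutes with $R$ and equals $P+\bigo(\epsilon)$.

Choose $\epsilon_0$ so that $\|Q-P\|\leq1/2$. Then $Q$ and $P$ have the same
rank, and $\|QWv\|\geq\|v\|/2$ for $v\in H$. In the polar decomposition $QW=VS$,
the operator $V$ is therefore an isometry of $H$ onto the range of $Q$, and
$S\geq\frac12\id$. Now $g\mapsto V^*R_gV$ is a continuous, hence smooth, unitary
representation of $G$ on $H$. Let $\rho$ be its differential.

Multiply \eqref{eq-W} on the left by $V^*Q$, replace $b$ by $tb$, divide by $t$
and let $t\to0^+$. This shows that $E:=\rho(b)S-Sx(b)$ has norm at most
$\delta|b|$. The skew-Hermitian operator $Z:=\rho(b)-x(b)$ satisfies
$ZS+SZ=E-E^*$. If $v$ is a unit eigenvector of $Z$ with eigenvalue of modulus
$\|Z\|$, then
\[
\|Z\|\leq2\|Z\|\,\langle Sv,v\rangle=|\langle(ZS+SZ)v,v\rangle|
\leq2\delta\,|b| .
\]
This proves the theorem with $C=2\|\phi\|_{L^2}$.
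\qed

\begin{rem}\label{rem-conj}
Conjecture 1.4 of \cite{IKP} asks for an analogue of Theorem~\ref{thm-su2} for
every such $\g$, without fixing its formulation. Here is one. Let $\{a_j\}$ be
an orthonormal basis of $\g$, and suppose that
\[
\epsilon\leq r/k,\qquad\Big\|\sum_jx(a_j)^2+\lambda\id\Big\|\leq r,\qquad
0\leq\lambda\leq rk^2 .
\]
Then $x(a_j)=\bigo(k)$, with constants now depending on $\g$ and $r$. For large
$k$, Theorem~\ref{thm-gen} gives a representation with
$\rho(a_j)=x(a_j)+\bigo(1/k)$, and so
$\sum_j\rho(a_j)^2=-\lambda\id+\bigo(1)$. Thus every irreducible summand of
$\rho$ has Casimir eigenvalue within a constant $C(\g,r)$ of $-\lambda$. In
particular, $\rho$ is irreducible if $\dim H$ is less than twice the least
dimension of an irreducible representation with that property.
\end{rem}

\begin{rem}
For $\g=\su(2)$, this improves the bound $C_2$ of Theorem~\ref{thm-su2} to
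$\bigo(1/k)$, which is the optimal order. Indeed, if the $X_j$ generate the
irreducible representation of dimension $k$, then $x_j=(1+k^{-2})X_j$ satisfy
(R1)--(R3) with $c=0$ and $r=1$. Every representation $\rho$ on the same space
has $\|\rho(L_3)\|\leq(k-1)/2$, so that $\|x_3-\rho(L_3)\|\geq(k-1)/(2k^2)$.
\end{rem}

\end{document}
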